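\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fbar}{\overline{\F}_q}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}

\title{Primitive values of polynomials of large degree\\ in a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $f$ be a polynomial or rational function over $\Fq$ with at most $m$ distinct zeros and poles, where $m\geq3$. We prove that, barring two evident obstructions, $f$ maps some primitive root to a primitive root once $q>Cm^2(\log m)^8(\log\log m)^4$, with $C$ an absolute constant. This is best possible up to the power of the logarithm: for infinitely many $m$ we construct exceptions with $q\gg m^2\log m/\log\log m$.
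\end{abstract}

\section{Introduction}
Let $q$ be a prime power and let $f\in\Fq(x)$ be non-zero. A \emph{primitive pair} for $f$ is a pair $(g,f(g))$ in which both entries are primitive roots of $\Fq$, that is, generators of $\Fq^\times$. Cohen, Oliveira e Silva and Trudgian \cite{COT} showed that every polynomial $ax+b$ with $ab\neq0$ has a primitive pair when $q>61$. Booker, Cohen, Sutherland and Trudgian \cite{BCST} did the same for every quadratic of non-zero discriminant when $q>211$, and $211$ is a genuine exception. Our aim is to find what takes the place of $211$ when $f$ is arbitrary.

Some functions have to be set aside. Suppose that, for some $h\in\Fq(x)$,
\begin{equation}\label{obstruct}
f=h^p\ \text{ with $p$ a prime dividing $q-1$},\qquad\text{or}\qquad f=cxh^2\ \text{ with $c$ a non-square in $\Fq$}.
\end{equation}
Then there is no primitive pair: in the second case $q$ is odd, and $f$ maps non-squares to squares. Call $f$ \emph{admissible} if it has neither of these forms. Let $m(f)$ be the number of distinct zeros and poles of $f$ in $\Fbar^\times$. This is at most the \emph{degree} of $f$, by which we mean the sum of the degrees of its numerator and denominator. How large must $q$ be, in terms of $m(f)$ or of the degree, before every admissible $f$ has a primitive pair?

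The closest earlier work is that of Cohen, Sharma and Sharma \cite{CSS}. They call $f$ \emph{exceptional} if $f=cx^jh^d$ for some $c\in\Fq^\times$, $j\in\Z$, $h\in\Fq(x)$ and some divisor $d>1$ of $q-1$. Every non-exceptional function is admissible. They proved that a non-exceptional function of degree $n\geq2$ has a primitive pair whenever
\begin{equation}\label{old}
\sqrt q>n\,4^{\omega(q-1)},
\end{equation}
where $\omega$ counts distinct prime factors, and they left the exceptional functions for future study. Criteria of the same shape appear in \cite{CGNT} and \cite{CKR}. From (\ref{old}) one obtains the explicit threshold $7.66\times10^{18}\,n^6$ of \cite{CSS} and, for large $n$, the threshold $n^2\exp(O(\log n/\log\log n))$. The prime sieve and its modification \cite{BP,BCST,CSS} reduce the factor $4^{\omega(q-1)}$, but in the worst fields what remains\footnote{Suppose that $q-1$ is divisible by all primes up to $z$, where $z\asymp\log q$. For primitive pairs these sieves need the reciprocals of the sieving primes to have sum less than $1/2$. By Mertens' theorem this leaves at least $z^{\exp(-1/2)-o(1)}$ primes in the kernel, each of which costs a factor $4$.} still exceeds $\exp((\log q)^{0.6})$.

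We bring the loss down to a power of the logarithm, and treat all admissible functions.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $m\geq3$, let $f\in\Fq(x)$ be non-zero with $m(f)\leq m$, and suppose that
\[
q>Cm^2(\log m)^8(\log\log m)^4.
\]
Then $f$ has a primitive pair if and only if it is admissible.
\end{thm}

Weil's bound is non-trivial as soon as $q>m^2$, so it is natural to hope that $q>Cm^2$ would be enough in Theorem \ref{main}. The second part of our next result shows that this is false.

\begin{thm}\label{lower}
\begin{enumerate}
\item[(i)] If $2n-1$ is a prime power and $q=(2n-1)^2$, then some non-exceptional square-free polynomial of degree $n$ over $\Fq$ has no primitive pair.
\item[(ii)] There is an absolute constant $c>0$ such that, for infinitely many $m$, there are a prime power
\[
q>c\,\frac{m^2\log m}{\log\log m}
\]
and a non-exceptional polynomial $f\in\Fq[x]$ with $m(f)=m$ that has no primitive pair.
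\end{enumerate}
\end{thm}

Let $q_0(n)$ be the largest $q$ for which some admissible function of degree at most $n$ has no primitive pair. Theorems \ref{main} and \ref{lower}(i), with the prime number theorem, give
\[
(4+o(1))n^2\leq q_0(n)\ll n^2(\log n)^8(\log\log n)^4\qquad(n\to\infty).
\]
When $f$ is measured by $m(f)$ instead, the optimal exponent of $\log m$ in Theorem \ref{main} lies between $1$ and $8$. We have not determined this exponent, nor decided whether $q_0(n)\ll n^2$. We also do not evaluate $C$, so for small degrees the explicit bounds of \cite{BCST} and \cite{CSS} are not superseded.

The paper is arranged as follows. In \S\ref{sums} we estimate character sums over the primitive roots without incurring the usual factor $2^{\omega(q-1)}$. This takes care of the condition on $g$. In \S\ref{sieve} we impose the condition on $f(g)$ with Iwaniec's shifted sieve, which Shoup \cite{Shoup} brought to the study of primitive roots, and prove Theorem \ref{main}. The examples that make up Theorem \ref{lower} are constructed in \S\ref{examples}.

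\section{Character sums over primitive roots}\label{sums}
From now on $q\geq3$, $\omega=\omega(q-1)$, and $p$ denotes a prime. Implied constants are absolute unless a subscript indicates otherwise. Fix a primitive root $\gamma$, and for $x\in\Fq^\times$ let $\ind x$ be the least $t\geq0$ with $x=\gamma^t$.

For $a\in\Fbar^\times$ let $v_a(f)$ be the order of $f$ at $a$. Let $Z(f)$ be the set of $a\in\Fbar^\times$ with $v_a(f)\neq0$, so that $|Z(f)|=m(f)$. If $\psi$ is a multiplicative character of $\Fq$ and $x\in\Fq^\times\cap Z(f)$, we take $\psi(f(x))$ to be $0$. We shall use Weil's theorem in the following form.

\begin{lem}\label{weil}
Let $\psi$ be a character of order $d$, and let $F\in\Fq(x)$ be non-zero with $d\nmid v_a(F)$ for some $a\in\Fbar^\times$. Let $Z$ be a finite subset of $\Fbar^\times$ that contains $Z(F)$ and is stable under $a\mapsto a^q$. Then
\[
\Bigl|\sum_{x\in\Fq^\times\setminus Z}\psi(F(x))\Bigr|\leq|Z|\sqrt q.
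\]
\end{lem}
\begin{proof}
Multiply $F$ by $(x\prod_{a\in Z}(x-a))^{dj}$ with $j$ large. The result is a polynomial $F_1\in\Fq[x]$ that has exactly $|Z|+1$ distinct zeros and is not a constant multiple of a $d$th power. With $\psi(0)=0$, our sum equals $\sum_{x\in\Fq}\psi(F_1(x))$. For such a polynomial this has modulus at most $|Z|\sqrt q$, by \cite[Thm 5.41]{LN}.
\end{proof}

To accommodate exceptional functions we need sums over certain subsets of the primitive roots. For each $p\mid q-1$ let $\Omega_p\subseteq\Z/p\Z$ consist of $0$ and at most one other class, with $\Omega_2=\{0\}$ if $q$ is odd. We call
\[
\cG=\{x\in\Fq^\times:\ \ind x\bmod p\notin\Omega_p\text{ for all }p\mid q-1\}
\]
a \emph{sifted set}. Its elements are primitive roots, and if every $\Omega_p$ is $\{0\}$ then it contains all of them. Comparing the odd prime factors of $q-1$ with the first $\omega$ odd primes and using Mertens' theorem, we have
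\begin{equation}\label{size}
|\cG|=(q-1)\prod_{p\mid q-1}\Bigl(1-\frac{|\Omega_p|}{p}\Bigr)\gg\frac{q}{(\log2\omega)^2}.
\end{equation}

For the remainder of this section we suppose that
\begin{equation}\label{hyp}
m(f)\leq m,\qquad\psi\text{ has order }d,\qquad d\nmid v_a(f)\text{ for some }a\in\Fbar^\times.
\end{equation}
The multiplicative symmetries of $f$ modulo $d$th powers form the group
\[
S=\{u\in\Fq^\times:\ v_{ua}(f)\equiv v_a(f)\ (\mathrm{mod}\ d)\text{ for all }a\in\Fbar^\times\}.
\]
If $d\nmid v_a(f)$ then $aS\subseteq Z(f)$, and so $|S|\leq m$.

Rather than expand every condition defining $\cG$ in characters, we shift the variable by a subgroup that preserves all but a few of these conditions, and then discard them with the Cauchy--Schwarz inequality. This is a multiplicative counterpart of van der Corput differencing, in the spirit of Heath-Brown's $q$-analogue \cite{HB}.

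\begin{lem}\label{shift}
Assume $(\ref{hyp})$. Let $H$ be a subgroup of $\Fq^\times$, let $\lambda=[H:H\cap S]$, and let $\cA\subseteq\Fq^\times$ be a union of cosets of $H$. Then, for every multiplicative character $\chi$,
\[
\Bigl|\sum_{x\in\cA}\chi(x)\psi(f(x))\Bigr|^2\leq|\cA|\Bigl(2m\sqrt q+\frac q\lambda\Bigr).
\]
\end{lem}
\begin{proof}
Put $\Phi(x)=\chi(x)\psi(f(x))$. Since $u\cA=\cA$ for $u\in H$, we have
\[
\sum_{x\in\cA}\Phi(x)=\frac1{|H|}\sum_{x\in\cA}\sum_{u\in H}\Phi(ux).
\]
Apply the Cauchy--Schwarz inequality and extend the sum over $x$ to $\Fq^\times$. This gives
\[
\Bigl|\sum_{x\in\cA}\Phi(x)\Bigr|^2\leq\frac{|\cA|}{|H|^2}\sum_{x\in\Fq^\times}\Bigl|\sum_{u\in H}\Phi(ux)\Bigr|^2
=\frac{|\cA|}{|H|}\sum_{u\in H}\sum_{x\in\Fq^\times}\Phi(ux)\overline{\Phi(x)}.
\]
For the $|H|/\lambda$ elements $u\in H\cap S$ we bound the last inner sum by $q$. For any other $u$, set $F(x)=f(ux)/f(x)$ and $Z=Z(f)\cup u^{-1}Z(f)$. The inner sum is then $\chi(u)\sum_{x\in\Fq^\times\setminus Z}\psi(F(x))$. As $u\notin S$, the order $v_a(F)=v_{ua}(f)-v_a(f)$ is not divisible by $d$ for some $a\in\Fbar^\times$. Hence Lemma \ref{weil} bounds this sum by $2m\sqrt q$.
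\end{proof}

We next show that $\lambda$ can be made large while $|H|$ has few prime factors.

\begin{lem}\label{choose}
Let $k$ be a positive integer and let $N=[\Fq^\times:S]$. There is a subgroup $H$ of $\Fq^\times$ whose order has at most $k$ distinct prime factors and for which
\[
[H:H\cap S]\geq\Bigl(\frac{\log N}{k+2}\Bigr)^k.
\]
\end{lem}
\begin{proof}
Write $N=Q_1\cdots Q_t$, where $Q_1>\cdots>Q_t$ are powers of distinct primes, and put $\lambda=\prod_{i\leq\min(k,t)}Q_i$. Let $H$ be the product of the Sylow $p$-subgroups of $\Fq^\times$ for the primes $p\mid\lambda$. Then $[H:H\cap S]=\lambda$.

If $t\leq k$ then $N=\lambda$. If $t>k$ then $Q_k\leq\lambda^{1/k}$, and $N/\lambda$ divides $\mathrm{lcm}(1,2,\ldots,Q_k)$, which is at most $\exp(2Q_k)$ by Chebyshev's estimate. In either case
\[
\log N\leq\log\lambda+2\lambda^{1/k}\leq(k+2)\lambda^{1/k}.\qedhere
\]
\end{proof}

\begin{thm}\label{charsum}
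Assume $(\ref{hyp})$ and let $\cG$ be a sifted set. Then, for every positive integer $k$,
\[
\Bigl|\sum_{g\in\cG}\psi(f(g))\Bigr|^2\ll_k|\cG|\Bigl(m\sqrt q+\frac{q}{(\log q)^k}\Bigr).
\]
\end{thm}
\begin{proof}
The bound is trivial if $m>\sqrt q$ or $q<16$. Otherwise $[\Fq^\times:S]\geq(q-1)/m\geq q^{1/4}$. Lemma \ref{choose} then supplies a subgroup $H$, of order $L$ say, with $\omega(L)\leq k$ and $\lambda=[H:H\cap S]\gg_k(\log q)^k$.

Define $\cA$ in the same way as $\cG$, but omitting the conditions at the primes dividing $L$. Each omitted condition has density at least $1/3$, so $|\cA|\leq3^k|\cG|$. The group $H$ is generated by $\gamma^{(q-1)/L}$, and each prime used in defining $\cA$ divides $(q-1)/L$. Hence $\cA$ is a union of cosets of $H$.

The omitted conditions have characteristic function
\[
\prod_{p\mid L}\Bigl(1-\sum_{b\in\Omega_p}\frac1p\sum_{\chi^p=1}\chi(\gamma^{-b}x)\Bigr)=\sum_\chi c_\chi\chi(x),\qquad\text{where}\quad\sum_\chi|c_\chi|\leq3^k.
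\]
Therefore, by Lemma \ref{shift},
\[
\Bigl|\sum_{g\in\cG}\psi(f(g))\Bigr|^2=\Bigl|\sum_\chi c_\chi\sum_{x\in\cA}\chi(x)\psi(f(x))\Bigr|^2\leq27^k|\cG|\Bigl(2m\sqrt q+\frac q\lambda\Bigr).\qedhere
\]
\end{proof}

To see what has been gained, let $\cG$ be the set of all primitive roots. The usual expansion in characters gives cancellation in this sum when $m=o(\sqrt q/2^\omega)$. Since $\phi(q-1)\gg q/\log\log q$, Theorem \ref{charsum} gives cancellation when $m=o(\sqrt q/\log\log q)$, however $q-1$ factorises. For quadratic $\psi$ this is a uniform version of the theorem of Madden and V\'elez \cite{MV} on polynomials that take square values at primitive roots. We shall see in \S\ref{binomial} that the range is optimal apart from the factor $\log\log q$.

\section{Bringing in the sieve}\label{sieve}
The sieve we need is due to Iwaniec \cite{Iwaniec}. We quote the case of unit weights in Shoup's formulation, which is also reproduced in \cite[Thm 10]{BL}.

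\begin{lem}[Proposition 1 \cite{Shoup}]\label{shoup}
Let $\Gamma$ be a finite set, let $U:\Gamma\to\Z$, and let $\Pi$ be a product of $s\geq1$ distinct primes. Suppose that
\[
\Bigl|\#\{g\in\Gamma:d\mid U(g)\}-\frac Ad\Bigr|\leq B\qquad\text{for all }d\mid\Pi.
\]
Then, with absolute positive constants $c_1$ and $c_2$,
\[
\#\{g\in\Gamma:(U(g),\Pi)=1\}\geq\frac{c_1A}{(1+\log s)^2}-c_2s^2B.
\]
\end{lem}

Given $f$, let $\Pi$ be the product of those primes $p\mid q-1$ for which $p\nmid v_a(f)$ for some $a\in\Fbar^\times$. These are our sieving primes. Other prime factors of $q-1$ occur only when $f$ is exceptional, and we absorb them into the choice of $\cG$.

\begin{lem}\label{absorb}
Suppose that $f$ is admissible. Then there is a sifted set $\cG$ such that, for $g\in\cG\setminus Z(f)$, every prime dividing both $\ind f(g)$ and $q-1$ divides $\Pi$.
\end{lem}
\begin{proof}
For $p\mid\Pi$ take $\Omega_p=\{0\}$. Now let $p$ divide $q-1$ but not $\Pi$. Every monic irreducible polynomial other than $x$ occurs in $f$ with exponent divisible by $p$, so $f=cx^jh^p$ with $c\in\Fq^\times$, $j\in\Z$ and $h\in\Fq(x)$. Thus
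\[
\ind f(x)\equiv\ind c+j\ind x\pmod p\qquad\text{for }x\in\Fq^\times\setminus Z(f).
\]
Let $\Omega_p$ consist of $0$ and the solutions $t$ of $\ind c+jt\equiv0\pmod p$. It remains to check that this choice is allowed.

If $p\mid j$ then $p\nmid\ind c$, because $f$ is not a $p$th power, and there are no solutions. If $p\nmid j$ there is exactly one. Finally, if $p=2$ and $j$ is odd then $c$ is a square, because $f$ does not have the second form in (\ref{obstruct}). The solution is then $t=0$, so $\Omega_2=\{0\}$.
\end{proof}

We can now replace the exponential factor in (\ref{old}) by one of polynomial size.

\begin{thm}\label{criterion}
There is an absolute constant $C_1$ with the following property. Let $m\geq1$, let $f$ be admissible with $m(f)\leq m$, and suppose that
\begin{equation}\label{new}
\sqrt q>C_1m\,\omega^4(\log2\omega)^6.
\end{equation}
Then the number of primitive pairs for $f$ is $\gg q/(\log2\omega)^4$. In particular it is positive.
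\end{thm}
\begin{proof}
Write $\ell=\log2\omega$, so that $\ell\geq\log2$ and $1+\log\omega\leq2\ell$. Take $\cG$ from Lemma \ref{absorb}, and put $\Gamma=\cG\setminus Z(f)$, $A=|\Gamma|$ and $U(g)=\ind f(g)$. If $C_1$ is large then (\ref{size}) and (\ref{new}) give $m\leq|\cG|/2$, whence
\begin{equation}\label{Alarge}
A\geq|\cG|/2\gg q/\ell^2.
\end{equation}
Let $T$ be the number of $g\in\Gamma$ with $(U(g),\Pi)=1$. By Lemma \ref{absorb} each such $g$ gives a primitive pair. If $\Pi=1$ then $T=A$ and we are done, so suppose that $\Pi>1$.

Let $B$ be the maximum of $|\sum_{g\in\cG}\psi(f(g))|$ over the non-principal characters $\psi$ of order dividing $\Pi$. For $d\mid\Pi$ we have
\[
\#\{g\in\Gamma:d\mid U(g)\}=\frac1d\sum_{\psi^d=1}\sum_{g\in\Gamma}\psi(f(g)),
\]
and this differs from $A/d$ by at most $B$. Since $\Pi$ has at most $\omega$ prime factors, Lemma \ref{shoup} yields
\begin{equation}\label{T}
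T\geq\frac{A}{\ell^2}\Bigl(\frac{c_1}4-c_2\frac{\omega^2\ell^2B}{A}\Bigr).
\end{equation}

By the definition of $\Pi$, each character occurring in $B$ satisfies (\ref{hyp}). We apply Theorem \ref{charsum} with $k=6$, together with (\ref{Alarge}), and obtain
\[
\Bigl(\frac{\omega^2\ell^2B}{A}\Bigr)^2\ll\omega^4\ell^6\Bigl(\frac m{\sqrt q}+\frac1{(\log q)^6}\Bigr)\ll\frac1{C_1}+\frac1{\log q}.
\]
The last step uses (\ref{new}) and the estimate $\omega^4\ell^6\ll\omega^5\ll(\log q)^5$. Now (\ref{new}) forces $\sqrt q>C_1(\log2)^6$, so the right side is as small as we please when $C_1$ is large. For a suitable $C_1$ it follows from (\ref{T}) and (\ref{Alarge}) that $T\geq c_1A/(8\ell^2)\gg q/\ell^4$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
We have already seen that admissibility is necessary. Suppose that $f$ is admissible but has no primitive pair. From $\omega!<q$ we obtain $\omega\log2\omega\ll\log q$ and $\log2\omega\ll\log\log q$. Since (\ref{new}) must fail,
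\[
q\ll m^2(\log q)^8(\log\log q)^4.
\]
In particular $q\ll m^4$. As $m\geq3$, it follows that $\log q\ll\log m$ and $\log\log q\ll\log\log m$. Hence $q\ll m^2(\log m)^8(\log\log m)^4$, which is a contradiction if $C$ is large enough.
\end{proof}

We remark that sifting $g$ and $f(g)$ together would be a problem of dimension two, where the Diamond--Halberstam--Richert sieve has sifting limit $4.266\ldots$; see \cite{DH}. Theorem \ref{charsum} reduces the dimension to one, where the limit is $2$, at the cost of a square root. This is the source of the exponent $4$ in (\ref{new}).

\section{Genuine exceptions}\label{examples}
In this section $q=r^2$, where $r$ is an odd prime power.

\subsection{A family of binomials}\label{binomial}
Our first example rests on the fact that $(r+1)$th powers lie in $\F_r$, which is also behind the familiar Hermitian examples of equality in Weil's bound. Let $n=(r+1)/2$ and
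\[
f(x)=(\gamma x)^n+1.
\]
As $n$ is prime to $q$, the zeros of $f$ are simple and non-zero, so $f$ is non-exceptional. If $g$ is a primitive root then $\gamma g$ is a square, and so $(\gamma g)^n$ is an $(r+1)$th power. Hence $f(g)$ lies in $\F_r$ and is not a primitive root of $\Fq$. This proves Theorem \ref{lower}(i).

The case $n=2$ accounts for the exception $q=9$ in \cite{BCST}. Note also that every element of $\F_r$ is a square in $\Fq$. For quadratic $\psi$, therefore, the sum in Theorem \ref{charsum} can have no cancellation at all when $m=(\sqrt q+1)/2$.

\subsection{A construction with many primes}
The binomial above is defeated by a single prime, and Weil's bound limits what one prime can achieve. We now divide $\Fq^\times$ into many cosets and use a different prime on each. Every coset will need a pair of binomial factors. The saving arises because $2k-1$ binomials are enough to supply $k^2$ suitable pairs.

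\begin{lem}\label{reflect}
Suppose that $r+1=de$, and let $a,b\in\Fq$ be $d$th roots of unity. If $x\in\Fq^\times$ satisfies $x^{(q-1)/d}=(ab)^{-1}$, then $(x^e-a)(x^e-b)$ is an $e$th power in $\Fq$.
\end{lem}
\begin{proof}
Put $y=x^e$, $\eta=(ab)^{-1}$ and $z=(y-a)(y-b)$. We have $y^{r-1}=x^{(q-1)/d}=\eta$, so $y^r=\eta y$. Since $d\mid r+1$ we also have $a^r=a^{-1}=\eta b$ and $b^r=\eta a$. Therefore
\[
z^r=(\eta y-\eta b)(\eta y-\eta a)=\eta^2z.
\]
If $z\neq0$, then $z^{(q-1)/e}=z^{(r-1)d}=\eta^{2d}=1$, as required.
\end{proof}

\begin{thm}\label{construct}
Suppose that $r+1=k^2e$, where $e$ has at least $k^2$ distinct odd prime factors. Then there is a non-exceptional polynomial $f\in\Fq[x]$ with $m(f)=(2k-1)e$ such that $f(x)$ is not a primitive root for any $x\in\Fq^\times$.
\end{thm}
\begin{proof}
Put $d=k^2$, let $\zeta\in\Fq^\times$ have order $d$, and let
\[
R=\{\zeta^i:0\leq i<k\}\cup\{\zeta^{ki}:0\leq i<k\}.
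\]
Then $|R|=2k-1$, and for each $\eta\in\langle\zeta\rangle$ we can choose $a_\eta,b_\eta\in R$ with $a_\eta b_\eta=\eta^{-1}$. Choose also distinct odd primes $p_\eta\mid e$, one for each $\eta$.

For $a\in R$ let $\nu_\eta(a)\in\{0,1,2\}$ be the number of entries of the pair $(a_\eta,b_\eta)$ that equal $a$. By the Chinese remainder theorem there is a positive integer $w_a$ such that
\[
w_a\equiv\nu_\eta(a)\pmod{p_\eta}\quad\text{for every }\eta\in\langle\zeta\rangle,
\]
and $w_a\equiv1\pmod p$ for every other prime $p\mid q-1$. Define
\[
f(x)=\prod_{a\in R}(x^e-a)^{w_a}.
\]

Since $e$ is prime to $q$, each binomial $x^e-a$ has $e$ simple non-zero roots, and different binomials have no root in common. Thus $m(f)=(2k-1)e$, and the multiplicities of the zeros of $f$ are the numbers $w_a$. The odd prime $p_\eta$ does not divide $w_{a_\eta}$, and the other prime factors of $q-1$ divide no $w_a$. Hence $f$ is non-exceptional.

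Now let $x\in\Fq^\times$ with $f(x)\neq0$, and put $\eta=x^{(q-1)/d}\in\langle\zeta\rangle$. By the choice of the $w_a$, the value $f(x)$ is the product of $(x^e-a_\eta)(x^e-b_\eta)$ and a $p_\eta$th power. As $p_\eta\mid e$, Lemma \ref{reflect} shows that $f(x)$ is itself a $p_\eta$th power. It is therefore not a primitive root.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{lower}$(ii)]
Let $k\geq2$ and let $P$ be the product of the first $k^2$ odd primes, so that $\log P\ll k^2\log k$. Linnik's theorem \cite[Ch.~18]{IK} states that every reduced residue class to a modulus $M\geq2$ contains a prime of size $M^{O(1)}$. Hence there is a prime $r\equiv-1\pmod{k^2P}$ with $\log r\ll k^2\log k$.

Theorem \ref{construct} applies with $e=(r+1)/k^2$, which is a multiple of $P$. It gives a non-exceptional polynomial $f$ with no primitive pair and with
\[
m=m(f)=(2k-1)e<\frac{2(r+1)}k.
\]
Thus $q=r^2\gg k^2m^2$. We have $m\geq P\geq3^{k^2}$, so that $m\to\infty$ with $k$, and $\log k\leq\log\log m$. Since also $m\leq r+1$, we find that
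\[
\log m\ll k^2\log k\leq k^2\log\log m.
\]
Therefore $q\gg m^2\log m/\log\log m$.
\end{proof}

The multiplicities $w_a$ in Theorem \ref{construct} are very large, so this construction does not improve the lower bound for $q_0(n)$. It does show that any proof of $q_0(n)\ll n^2$ would have to use more about $f$ than the number of its distinct zeros and poles, which is the only measure of size that enters Weil's bound.

\end{document}
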